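\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}^{1}}
\def\e{\varepsilon}
\def\z{\zeta}
\def\G{\Gamma}
\def\La{\Lambda}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\db{\bar\partial}
\def\wt{\widetilde}
\newcommand{\step}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}
\title[Confluence of the non-abelian Hodge correspondence]{Confluence of the non-abelian Hodge correspondence for $q$-difference equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

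\begin{abstract}
In this paper, we prove that the doubly periodic monopole attached to a $q$-deformation of an irreducible linear differential system converges, as $q\to1$, to the harmonic metric of that system. The rank is arbitrary, and there may be any number of irregular singularities of any order, with diagonal polar parts. The complex number $q$ may tend to $1$ in any manner, in particular along the unit circle. For systems whose leading coefficients have distinct eigenvalues, we deduce that the $L^{2}$ metric and the complex symplectic form of the wild Hitchin space are the limits of those of the moduli spaces of $q$-difference systems. We also obtain the confluence of the spectral curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $B\in\mathrm{M}_{n}(\C(z))$ and $\delta:=z\frac{d}{dz}$. For $q$ close to $1$, the system
\begin{equation}\label{euler}
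Y(qz)=\big(\Id+(q-1)B(z)\big)Y(z)
\end{equation}
is a discretization of
\begin{equation}\label{diff}
\delta\wt Y=B\wt Y.
\end{equation}
The confluence problem asks whether the transcendental objects attached to (\ref{diff}) are limits of objects attached to (\ref{euler}). It has mostly been studied for solutions and connection matrices. We solve it here for the harmonic metric, on which the non-abelian Hodge correspondence rests. Our main result, Theorem~\ref{main}, says that the harmonic metric of (\ref{diff}) is the limit of a canonical metric of (\ref{euler}), irregular singularities being allowed. From it we deduce the confluence of the moduli spaces, together with their Riemannian metrics and symplectic forms.

\begin{center}$\ast\ast\ast$\end{center}

Sauloy \cite{Sau} proved the confluence of solutions of Fuchsian systems, when $q$ tends to $1$ along a logarithmic spiral, and recovered the monodromy from the Birkhoff matrix. For irregular equations and real $q$, Di Vizio and Zhang \cite{DVZ} and Dreyfus \cite{Dr} obtained Borel-Laplace sums as limits of solutions of $q$-difference equations. Under further assumptions, Dreyfus also recovered the Stokes matrices. Explicit cases are computed in \cite{LMX}. As explained in \cite{Dr}, \S8, such statements require a careful choice of bases, since a solution may be multiplied by any elliptic function. They also require $|q|\neq1$.

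On both sides there is an object that involves no choice of basis. An irreducible differential system has a harmonic metric, by theorems of Sabbah \cite{Sab}, Biquard and Boalch \cite{BB}, and Mochizuki \cite{Mo1} in the irregular case. This metric turns the system into a solution of Hitchin's equations \cite{Hi}, and it gives the moduli space its hyperk\"ahler structure \cite{BB}. The $q$-analogue of this correspondence is due to Mochizuki \cite{Mo2}, after related work of Charbonneau and Hurtubise \cite{CH}. It relates $q$-difference modules to doubly periodic monopoles, which are solutions of the Bogomolny equation, with point singularities, on the product of a line and a flat torus. Moduli spaces of monopoles of this kind are studied in \cite{CW}. Those of periodic monopoles are treated as multiplicative analogues of Hitchin's spaces in \cite{EP}.

When $q\to1$, one circle of the torus shrinks, and formally the Bogomolny equation reduces to Hitchin's equations. Two-dimensional approximations of periodic monopoles appear in the physics literature, see \cite{Ma}. We know of no proof that the monopoles converge to the harmonic metric, even for Fuchsian systems. There are two difficulties.
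\begin{itemize}
\item The singularities change in nature. The monopole of $y(qz)=(1+(q-1)z^{-k})y(z)$ has $k$ point singularities, above the roots of $z^{k}=1-q$. They escape to infinity and leave an irregular singularity in the limit. At a pole of $B$ in $\C^{*}$, several point singularities collide.
\item Near such a cluster, the system is in general not a sum of rank one systems. If a sum of rank one monopoles is used as an approximate solution in the obvious way, the error in the equation is of size $|q-1|^{-1}$.
\end{itemize}

\begin{center}$\ast\ast\ast$\end{center}

Here is Theorem~\ref{main} in a special case. Assume that (\ref{diff}) is irreducible, and that the leading coefficients of $B$ at its poles, at $0$ and at $\infty$ have distinct eigenvalues (see \S\ref{sec32}). Put $h:=|\log q|$. A metric for (\ref{euler}) is a positive Hermitian matrix $H(t,z)$, with $0\le t\le h$, whose values at $(0,z)$ and $(h,qz)$ are matched by the system. For every complex $q\neq1$ close to $1$, there is a metric $H_{q}$ of moderate growth that solves the Bogomolny equation and is bounded above and below on the slice $t=h/2$. It is unique up to a scalar. Once it is normalized, we have
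$$C^{-1}\le H_{q}(h/2,z)\le C\quad\hbox{on }\C^{*},\qquad\qquad\lim_{q\to1}H_{q}(t,z)=\wt H(z),$$
where $C$ does not depend on $q$, and $\wt H$ is the harmonic metric of (\ref{diff}). Away from the poles, the monopoles converge with all their derivatives. No arithmetic condition on $q$ is needed, and $q$ may be a root of unity.

Two observations remove the difficulties above. First, a rank one monopole is given on each slice by a convolution with one fixed kernel, rescaled by $h$. This yields estimates that are insensitive to collisions. Second, the large error is a divergence, so that a uniform maximum principle only requires an $L^{4}$ bound on the difference of two connections. We then conclude with a rescaling argument of the type introduced by Uhlenbeck and Yau \cite{UY} and Simpson \cite{Si}.

In \S\ref{sec6}, we fix the local data and let the system vary. The moduli spaces of $q$-difference systems and of differential systems fit into one smooth family. We prove that the $L^{2}$ metric of the monopoles, divided by $h$, converges to the hyperk\"ahler metric of Hitchin, Biquard and Boalch, and that the complex symplectic forms converge too. See Theorem~\ref{moduli}. For instance, with $n=2$ and four simple poles, the spaces are those of the $q$-Painlev\'e VI equation of \cite{JS} and of the Painlev\'e VI equation. The limits of our results are stated in Remarks~\ref{scope} and~\ref{scope2}.

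\begin{center}$\ast\ast\ast$\end{center}

In \S\ref{sec1} and \S\ref{sec2}, we recall what we need about harmonic metrics and monopoles. In \S\ref{sec3}, we state Theorem~\ref{main} and give deformations to which it applies. The estimates are established in \S\ref{sec4}, and the theorem is proved in \S\ref{sec5}. In \S\ref{sec6}, we apply it to moduli spaces and spectral curves.

\section{Harmonic metrics of linear differential systems.}\label{sec1}

Let $S\subset\PP$ be a finite set that contains $0$, $\infty$ and the poles of $B$, and let $X:=\PP\setminus S$. At $p\in S$, we use the coordinate $\z:=z-p$ if $p\neq\infty$, and $\z:=1/z$ if $p=\infty$. A germ $f$ at $p$ is called \emph{negligible} if $f\,dz/z$ is holomorphic at $p$. Thus $f$ is holomorphic, and $f(p)=0$ if $p\in\{0,\infty\}$.

We say that $B$ has \emph{diagonal polar parts} if, for each $p\in S$, there are an invertible holomorphic germ $G$ and a diagonal matrix $\La$, polynomial in $1/\z$, such that $B-G\La G^{-1}$ is negligible. We say that $B$ is \emph{irreducible} if no subspace of $\C(z)^{n}$, other than $0$ and $\C(z)^{n}$, is stable under $\delta-B$.

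A smooth positive Hermitian matrix $\wt H$ on $X$ is a \emph{harmonic metric} if, for every local fundamental solution $\wt Y$ of (\ref{diff}) and every holomorphic coordinate $u+iv$, the matrix $\wt\G:=\wt Y^{*}\wt H\wt Y$ satisfies
\begin{equation}\label{harm}
\partial_{u}\big(\wt\G^{-1}\partial_{u}\wt\G\big)+\partial_{v}\big(\wt\G^{-1}\partial_{v}\wt\G\big)=0.
\end{equation}
In the frame $\wt Y$, the associated Higgs field is $\theta\,dz/z$, where $\theta:=-\frac12\wt\G^{-1}z\partial_{z}\wt\G$.

\begin{theo}[\cite{BB}; see also \cite{Sab,Mo1}]\label{BB}
If $B$ is irreducible and has diagonal polar parts, there exists a harmonic metric $\wt H$ such that $\wt H$ and $\wt H^{-1}$ are bounded on $X$.
\end{theo}

This is the existence part of Theorem~0.1 of \cite{BB}, for the trivial bundle with all parabolic weights equal to zero. The function $\log\det\wt H$ is harmonic and bounded, hence constant. We normalize $\wt H$ by $\det\wt H=1$.

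\begin{lem}\label{schur}
Let $B$ be irreducible. A bounded matrix $T$ on $X$ such that $\wt Y^{-1}T\wt Y$ is locally constant is a constant scalar matrix. In particular, a constant matrix that commutes with $B$ is scalar.
\end{lem}

\begin{proof}
The matrix $T$ is holomorphic and bounded, hence constant. Then $[B,T]=\delta T=0$, so the eigenspaces of $T$ are stable under $\delta-B$.
\end{proof}

\section{Monopoles of $q$-difference systems.}\label{sec2}

We follow \cite{CH,Mo2}, with coordinates suited to the limit. For $q\neq1$ close to $1$, put
$$\e:=\log q,\qquad h:=|\e|,\qquad\omega:=\e/h.$$
We write $z=e^{\omega x}$ with $x=x_{1}+ix_{2}$, and we regard functions of $z$ as functions of $x$. Multiplication by $q$ becomes $x\mapsto x+h$. Let
$$M_{q}:=(\R\times\C^{*})\big/\big((t,z)\sim(t+h,qz)\big),\qquad u:=x_{1}-t.$$
In the coordinates $(u,x_{1},x_{2})$ of the universal cover $\R^{3}$, the deck transformations are translations. We give $M_{q}$ the metric $du^{2}+dx_{1}^{2}+dx_{2}^{2}$, which makes it the product of a line and a flat torus. For real $q$, the torus is $\C^{*}/q^{\Z}$. The map
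$$\pi:M_{q}\to\C^{*},\qquad\pi(t,z):=ze^{-\omega t}=e^{\omega(u+ix_{2})},$$
is a fibration in circles of length $h$, parametrized by $x_{1}$. The function $y:=\log|\pi|$ is linear, and its gradient has length $1$. We call $\{0\le t\le h\}$ the \emph{slab} and $\{t=h/2\}$ the \emph{middle slice}.

In the coordinates $(u,x_{1},x_{2})$, set $\partial_{1}:=\partial_{u}$ and $\partial_{2}:=\partial_{x_{1}}+i\partial_{x_{2}}$. Let $\db_{1},\db_{2}$ be the conjugate vector fields, so that the Laplacian is $\Delta=\sum_{j}\partial_{j}\db_{j}$. If $f(t,x)$ is holomorphic in $x$, then
\begin{equation}\label{dt}
\partial_{2}f=-\partial_{1}f=\partial_{t}f.
\end{equation}

Consider a Hermitian bundle with operators $D_{1},D_{2}$ that are equal to $\partial_{1},\partial_{2}$ in suitable local frames. Define $D_{j}^{\dagger}$ by $\partial_{j}\langle\sigma,\sigma'\rangle=\langle D_{j}\sigma,\sigma'\rangle+\langle\sigma,D_{j}^{\dagger}\sigma'\rangle$. If $H$ is the matrix of the metric in such a frame, then $D_{j}^{\dagger}=\db_{j}+H^{-1}\db_{j}H$. The bundle is a \emph{monopole} if $\sum_{j}[D_{j},D_{j}^{\dagger}]=0$, that is, if
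\begin{equation}\label{bog}
\partial_{1}\big(H^{-1}\db_{1}H\big)+\partial_{2}\big(H^{-1}\db_{2}H\big)=0.
\end{equation}
Write $D_{1}=\nabla_{u}+\Phi$ and $D_{2}=\nabla_{x_{1}}+i\nabla_{x_{2}}$, with $\nabla$ unitary and $\Phi$ Hermitian. Then (\ref{bog}) and $[D_{1},D_{2}]=0$ form the Bogomolny equation $F_{\nabla}=*\nabla(i\Phi)$. The bundle of homomorphisms between two monopoles is a monopole. If $\wt\G$ solves (\ref{harm}), then $\wt\G\circ\pi$ solves (\ref{bog}).

Let $A\in\mathrm{GL}_{n}(\C(z))$. Let $\Sigma\subset M_{q}$ be the set of points $(0,a)$, where $a\in\C^{*}$ is a pole of $A$ or of $A^{-1}$, and put $M_{q}^{\circ}:=M_{q}\setminus\Sigma$. We take the trivial bundle on the slab and identify $v$ at $(0,z)$ with $A(z)v$ at $(h,qz)$. This gives a bundle $\mathcal E_{A}$ on $M_{q}^{\circ}$, on which $\partial_{1},\partial_{2}$ induce operators $D_{1},D_{2}$. Holomorphic solutions of $Y(qz)=A(z)Y(z)$ are sections killed by $D_{1}$ and $D_{2}$. Unless another frame is named, a metric on $\mathcal E_{A}$ is written as a matrix $H(t,z)$ on the slab. It extends smoothly to small $t<0$, away from the poles of $A^{\pm1}$, by the rule
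$$H(t,z)=A(z)^{*}H(t+h,qz)A(z).$$

\begin{defi}
A metric $H$ on $\mathcal E_{A}$ is \emph{admissible} if $H^{\pm1}$ are bounded on the middle slice, and if there are constants $C,N$ such that $\|H^{\pm1}\|\le C\big(e^{|y|}+\mathrm{dist}(\cdot,\Sigma)^{-1}\big)^{N}$ on the slab.
\end{defi}

Equation (\ref{bog}) is the Hermitian Yang-Mills equation for metrics on the flat K\"ahler surface $S^{1}\times M_{q}$ that are invariant under $S^{1}$. We may therefore use the following two results. In the first, the solution is invariant under $S^{1}$ because it is unique.

\begin{theo}[\cite{Do}, Theorem 1]\label{dirichlet}
Let $\Omega\subset M_{q}^{\circ}$ be a compact domain with smooth boundary. Every smooth metric on $\mathcal E_{A}|_{\partial\Omega}$ extends to a unique monopole metric on $\mathcal E_{A}|_{\Omega}$.
\end{theo}

\begin{theo}[\cite{BS}, Proposition 1; \cite{JW}, Theorem C.1]\label{interior}
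If $H$ solves (\ref{bog}) on a ball of $\R^{3}$ and $C^{-1}\le H\le C$, then each derivative of $H$ is bounded on any smaller ball, in terms of $C$ and of the two radii.
\end{theo}

We will also use some standard potential theory. Points are polar, and $M_{q}$ has linear volume growth. Hence bounded subharmonic functions on a proper open subset of $M_{q}^{\circ}$ obey the maximum principle, the boundary being taken in $M_{q}^{\circ}$, and those defined on all of $M_{q}^{\circ}$ are constant. Moreover, there are compactly supported cutoff functions on $M_{q}^{\circ}$ that tend to $1$ and whose gradients tend to $0$ in $L^{2}$. The same facts hold on $X$.

\section{Statement of the main result.}\label{sec3}

\subsection{Confluence of the monopoles.}
From now on, $q$ runs through any subset of $\C^{*}\setminus\{1\}$ that accumulates at $1$. Unless stated otherwise, constants do not depend on $q$. We consider matrices $A_{q}\in\mathrm{GL}_{n}(\C(z))$ and we assume the following.
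\begin{trivlist}
\item\textbf{(A1)} The poles of $A_{q}$ lie in $S$, and $(A_{q}-\Id)/\e$ tends to $B$ uniformly on the compact subsets of $X$.
\item\textbf{(A2)} For each $p\in S$, on a disc centered at $p$ and independent of $q$, we have
$$A_{q}(z)=G(qz)\big(\Id+\e R(z)\big)\big(\Id+\e\La(z)\big)G(z)^{-1}.$$
Here $G,R,\La$ may depend on $p$ and $q$. The matrices $G$, $G^{-1}$ and $R$ are holomorphic and uniformly bounded, and $R$ is negligible. The matrix $\La$ is diagonal and polynomial in $1/\z$, of degree at most a fixed $k\ge1$, with uniformly bounded coefficients.
\end{trivlist}
Taking limits of $G,R,\La$ along a subsequence, we see that $B$ has diagonal polar parts. Note also that $\det A_{q}$ has bounded degree, and that its zeros tend to $S$. We write $\mathcal E_{q}:=\mathcal E_{A_{q}}$, and we fix $z_{0}\in X$.

\begin{theo}\label{main}
Assume that $B$ is irreducible and that \textbf{(A1)} and \textbf{(A2)} hold. For $q$ close to $1$, the bundle $\mathcal E_{q}$ has a unique admissible monopole metric $H_{q}$ with $\det H_{q}(h/2,z_{0})=1$. It has the following properties, where $\wt H$ is the metric of Theorem~\ref{BB}.
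\begin{enumerate}
\item There exists $C$ such that $C^{-1}\le H_{q}(h/2,z)\le C$ for all $z\in\C^{*}$ and all $q$ close to $1$.
\item We have $\lim\limits_{q\to1}H_{q}(t,z)=\wt H(z)$, uniformly for $t\in[0,h]$ and $z$ in a compact subset of $X$.
\item Near each point of $X$, there are holomorphic fundamental solutions $Y_{q}$ of $Y(qz)=A_{q}(z)Y(z)$ that tend to a fundamental solution $\wt Y$ of (\ref{diff}), such that
$$Y_{q}^{*}H_{q}Y_{q}-\big(\wt Y^{*}\wt H\wt Y\big)\circ\pi$$
tends uniformly to $0$, with all its derivatives in $(u,x_{1},x_{2})$.
\end{enumerate}
\end{theo}

\begin{rem}\label{scope}
For fixed $q$, the existence of monopoles is the subject of \cite{Mo2}, in much greater generality. The new statements are (1), (2) and (3). We treat only parabolic weights equal to zero, and \textbf{(A2)} excludes ramified singularities. The theorem makes no assertion about Stokes matrices, so it does not contain the results of \cite{Dr}.
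\end{rem}

\subsection{Deformations that satisfy the assumptions.}\label{sec32}
Fix integers $k_{p}$, with $k_{p}\ge1$ for $p\in S\cap\C^{*}$ and $k_{0},k_{\infty}\ge0$. Let $\mathcal V$ be the space of rational matrices whose poles lie in $S$ and have order at most $k_{p}$ at $p$. We say that $B\in\mathcal V$ is \emph{generic at $p$} if its coefficient of $\z^{-k_{p}}$ has $n$ distinct eigenvalues, and \emph{generic} if this holds for every $p\in S$.

\begin{propo}\label{examples}
\begin{enumerate}
\item If $B$ is generic and $B_{q}\to B$ in $\mathcal V$, then $A_{q}:=\Id+\e B_{q}$ satisfies \textbf{(A1)} and \textbf{(A2)}. In particular, this is the case for (\ref{euler}).
\item If $B$ has diagonal polar parts and is generic at $\infty$, there exists a family $A_{q}$ that satisfies \textbf{(A1)} and \textbf{(A2)}.
\end{enumerate}
\end{propo}

The second statement allows singularities with any number of levels.

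\begin{proof}
(1) On a fixed disc around $p$, write $B_{q}=P\,\mathrm{Diag}(\lambda_{l})P^{-1}$, where $P$ is invertible and holomorphic in $z$ and in $B_{q}$. Near the boundary circle, take the Laurent splitting
$$\e^{-1}\log(1+\e\lambda_{l})=f_{l}+f_{l}^{-},$$
where $f_{l}$ is the sum of the negligible monomials in $\z$. The function $e^{\e f_{l}^{-}}=(1+\e\lambda_{l})e^{-\e f_{l}}$ is holomorphic outside the disc, and inside it has at most a pole of order $k_{p}$ at $p$. So it equals $1+\e\La_{l}$, where $\La_{l}$ is a polynomial in $1/\z$, without constant term if $p\in\C^{*}$. We get \textbf{(A2)} with
\begin{equation}\label{normal}
G=P,\qquad\La=\mathrm{Diag}(\La_{l}),\qquad\Id+\e R(z)=P(qz)^{-1}P(z)\,\mathrm{Diag}\big(e^{\e f_{l}(z)}\big).
\end{equation}
These matrices are holomorphic in $(B_{q},\e)$, also at $\e=0$. At $\e=0$, the form $\La_{l}\,dz/z$ has the same polar part at $p$ as $\lambda_{l}\,dz/z$.

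(2) For $p\neq\infty$, take $G,\La$ as in \S\ref{sec1}. On a small circle around $p$, the matrix $L_{p}:=\Id+\e G\La G^{-1}$ is close to $\Id$. So it has a Birkhoff factorization $L_{p}=L_{p}^{+}L_{p}^{-}$, where $L_{p}^{+}$ is holomorphic and invertible inside the circle, and $L_{p}^{-}$ outside. We normalize by $L_{0}^{+}(0)=\Id$, and by $L_{p}^{-}(0)=\Id$ for $p\neq0$. Both factors are holomorphic in $\e$. The matrix $L_{p}^{-}=\Id+\e B_{p}+O(\e^{2})$ is rational, and $B':=B-\sum_{p}B_{p}$ is a polynomial that vanishes at $0$. Put
$$A_{q}:=(\Id+\e B')\prod_{p\neq\infty}L_{p}^{-}.$$
Then \textbf{(A1)} holds, and the argument of (1) applies at $\infty$. Near $p\neq\infty$, we have $A_{q}=UL_{p}U'$, where $U,U'$ are holomorphic and equal to $\Id+O(h)$, with $U(0)=U'(0)=\Id$ if $p=0$. This gives \textbf{(A2)}, with $U'^{-1}G$ in place of $G$.
\end{proof}

\section{Lemmas on monopoles.}\label{sec4}

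Put $c:=1/(8k)$, and fix a smooth function $\chi:\R\to[0,1]$ that equals $0$ on $]-\infty,\frac12-c]$ and $1$ on $[\frac12+c,\infty[$. We write $\tau:=t/h$.

\subsection{Local solutions.}
Results like the next one can be found in \cite{FS}. We include a short proof.

\begin{lem}\label{charts}
Let $\wt Y$ be a fundamental solution of (\ref{diff}) near a point of $X$. Let $Q$ be a small square of the $x$-plane centered above this point, with sides parallel to the axes and of length independent of $q$. For $q$ close to $1$, there is a holomorphic matrix $Y_{q}$ on $Q\cup(Q+h)$ such that $Y_{q}(x+h)=A_{q}(x)Y_{q}(x)$ on $Q$, and $Y_{q}-\wt Y\to0$ uniformly. If the data depend holomorphically on a parameter, with \textbf{(A1)} uniform, then so does $Y_{q}$, and the convergence is uniform in the parameter.
\end{lem}

\begin{proof}
We may center $Q$ at $0$. For $f$ bounded and holomorphic on $Q$, set
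$$f_{1}(x):=h\sum_{m\ge1}\chi\Big(\frac{x_{1}}h-m\Big)f(x-mh)-h\sum_{m\ge0}\Big(1-\chi\Big(\frac{x_{1}}h+m\Big)\Big)f(x+mh).$$
For $x\in Q\cup(Q+h)$, there are $O(1/h)$ terms with a nonzero coefficient, and they involve only points of $Q$. Hence $|f_{1}|\le C\|f\|_{\infty}$. We have $f_{1}(x+h)-f_{1}(x)=hf(x)$, and
$$\partial_{\bar x}f_{1}=\frac12\sum_{m\in\Z}\chi'\Big(\frac{x_{1}}h-m\Big)f(x-mh)$$
is $h$-periodic and bounded by $C\|f\|_{\infty}$. The Cauchy kernel $h^{-1}\cot(\pi x/h)$ of the cylinder $\C/h\Z$ has uniformly bounded integral on a band of fixed height. Subtracting from $f_{1}$ the Cauchy transform of $\partial_{\bar x}f_{1}$, we get a holomorphic function $\mathcal Tf$ such that
$$\mathcal Tf(x+h)-\mathcal Tf(x)=hf(x),\qquad\|\mathcal Tf\|_{\infty}\le C\|f\|_{\infty}.$$
By \textbf{(A1)}, $\wt Y(x+h)^{-1}A_{q}(x)\wt Y(x)=\Id+hE_{q}(x)$ with $E_{q}\to0$ uniformly. We solve $Z=\Id+\mathcal T(E_{q}Z)$ by a Neumann series, and take $Y_{q}:=\wt YZ$.
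\end{proof}

Thus each point of $X$ is the center of a disc $V$, independent of $q$, such that $Y_{q}$ is a frame of $\mathcal E_{q}$ near the closure of $\pi^{-1}(V)$, in which $D_{j}=\partial_{j}$. We call this a \emph{chart}. In a chart, sections and metrics are functions of $(\pi,x_{1})\in V\times\R$ that are $h$-periodic in $x_{1}$. Their limits as $q\to1$ do not depend on $x_{1}$. Whenever we extract subsequences, we also arrange that $\omega$ converges, so that the vector fields $\partial_{j}$ converge on $V\times\R$.

\subsection{Two differential inequalities.}

\begin{lem}\label{weitz}
Let $\sigma$ be a smooth section of a monopole, and let $N:=|\sigma|^{2}$. Then
\begin{equation}\label{w1}
\Delta N=\sum_{j}\Big(|D_{j}^{\dagger}\sigma|^{2}-|D_{j}\sigma|^{2}+2\Re\db_{j}\langle D_{j}\sigma,\sigma\rangle\Big).
\end{equation}
Where $\sigma\neq0$, put $\beta_{j}:=\langle D_{j}\sigma,\sigma\rangle/N$. Then
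\begin{equation}\label{w2}
\Delta\log N\ge\sum_{j}\Big(2\Re\db_{j}\beta_{j}-|D_{j}\sigma|^{2}/N\Big).
\end{equation}
\end{lem}

\begin{proof}
We have
$$\partial_{j}\db_{j}N=\langle D_{j}D_{j}^{\dagger}\sigma,\sigma\rangle+|D_{j}^{\dagger}\sigma|^{2}+\partial_{j}\langle\sigma,D_{j}\sigma\rangle,\qquad\db_{j}\langle D_{j}\sigma,\sigma\rangle=\langle D_{j}^{\dagger}D_{j}\sigma,\sigma\rangle+|D_{j}\sigma|^{2}.$$
Subtracting and summing over $j$ gives (\ref{w1}). Put $\beta_{j}':=\langle D_{j}^{\dagger}\sigma,\sigma\rangle/N$, so that $\db_{j}\log N=\beta_{j}'+\bar\beta_{j}$. Then (\ref{w1}) gives
$$\Delta\log N=\sum_{j}\Big(|D_{j}^{\dagger}\sigma|^{2}/N-|\beta_{j}'|^{2}+|\beta_{j}|^{2}-|D_{j}\sigma|^{2}/N+2\Re\db_{j}\beta_{j}\Big),$$
and (\ref{w2}) follows from the Cauchy-Schwarz inequality.
\end{proof}

Let $H',H$ be two monopole metrics for the same operators $D_{j}$, and let $T:=H'^{-1}H$. Take for $\sigma$ the identity map, from the metric $H'$ to the metric $H$. Then $N=\tr T$ and $D_{j}\sigma=0$, so $\log\tr T$ is subharmonic. Moreover, $D_{j}^{\dagger}\sigma=H^{-1}\db_{j}H-H'^{-1}\db_{j}H'$, and $TD_{j}^{\dagger}\sigma$ is the $H'$-adjoint of $\partial_{j}T$. Since $|Tv|_{H'}^{2}\le\tr(T)|v|_{H}^{2}$ for every vector $v$, we obtain the classical inequality
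\begin{equation}\label{w3}
\tr(T)\,\Delta\tr T\ge\sum_{j}|\partial_{j}T|_{H'}^{2}.
\end{equation}

\subsection{The rank one case.}

\begin{lem}\label{rankone}
To each $d\in\C(z)^{*}$ one can attach a function $\psi_{d}$ on the slab, with $\psi_{dd'}=\psi_{d}+\psi_{d'}$, such that $e^{\psi_{d}}$ is an admissible monopole metric on $\mathcal E_{d}$. Put $\ell:=\log|d|^{2}$. If the degree of $d$ is bounded, the following estimates are uniform in $d$ and $q$.
\begin{enumerate}
\item For $|\tau-\frac12|\le\frac14$, we have $|\psi_{d}(t,x)|\le C+|\tau-\frac12|L(x)$, where $L(x)$ is the mean of $|\ell|$ on the disc of center $x$ and radius $h$.
\item Let $U'\Subset U$ be fixed open subsets of $\PP$. If $d=1+O(h)$ on $U$, then $\psi_{d}(t,z)=O(h)$ for $t\in[0,h]$ and $z\in U'\cap\C^{*}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct a kernel. In the coordinates $(t,x)$, we have $\Delta=2\partial_{t}^{2}+2\partial_{t}\partial_{x_{1}}+\Delta_{x}$. For $\xi\in\R^{2}$, the function $e^{\kappa t+i\xi\cdot x}$ is therefore harmonic when $\kappa$ is one of
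$$\kappa_{\pm}:=\tfrac12\Big(-i\xi_{1}\pm\sqrt{\xi_{1}^{2}+2\xi_{2}^{2}}\Big).$$
For $\tau\in[0,1]$, let $\varphi_{\tau}$ be the real distribution on $\R^{2}$ with Fourier transform
$$\hat\varphi_{\tau}(\xi):=\frac1{\kappa_{+}-\kappa_{-}}\left(\frac{\kappa_{+}e^{\kappa_{-}\tau}}{1-e^{-\kappa_{+}}}-\frac{\kappa_{-}e^{\kappa_{+}\tau}}{1-e^{-\kappa_{-}}}\right).$$
This expression is symmetric in $\kappa_{\pm}$, so it is analytic at $\xi=0$, where its value is $\frac12-\tau$. It is analytic elsewhere because $\Re\kappa_{\pm}\neq0$. From $\kappa_{+}+\kappa_{-}=-i\xi_{1}$, we get
\begin{equation}\label{jump}
\hat\varphi_{0}-e^{i\xi_{1}}\hat\varphi_{1}=1,\qquad\partial_{\tau}\hat\varphi|_{\tau=0}-e^{i\xi_{1}}\partial_{\tau}\hat\varphi|_{\tau=1}=0,
\end{equation}
and
$$\hat\varphi_{\tau}=\frac{\kappa_{+}}{\kappa_{+}-\kappa_{-}}\,\frac{e^{\kappa_{-}\tau}}{1-e^{-\kappa_{+}}}+e^{-i\xi_{1}}\frac{\kappa_{-}}{\kappa_{+}-\kappa_{-}}\,\frac{e^{-\kappa_{+}(1-\tau)}}{1-e^{\kappa_{-}}}.$$
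Apart from the factor $e^{-i\xi_{1}}$, the two terms are symbols of order $0$ on $|\xi|\ge1$, uniformly in $\tau\in[0,1]$. They decay exponentially when $0<\tau<1$. This has two consequences.
\begin{itemize}
\item[(a)] Uniformly in $\tau\in[0,1]$, $\varphi_{\tau}$ is the sum of a distribution of fixed order supported in $|v|\le3$ and of a rapidly decreasing function.
\item[(b)] For $|\tau-\frac12|\le\frac14$, the $\varphi_{\tau}$ form a bounded set of Schwartz functions.
\end{itemize}

The function $\ell$ is a tempered distribution on the $x$-plane. We define
$$\psi_{d}(t,x):=\int_{\R^{2}}\varphi_{t/h}(v)\,\ell(x-hv)\,dv.$$
It is harmonic for $0<t<h$. Extend it to $-h<t<0$ by $\psi_{d}(t+h,x+h)+\ell(x)$. By (\ref{jump}), the extension is $C^{1}$ in $t$, with values in distributions. Hence its Laplacian is $\mathbf 1_{t<0}\,\Delta_{x}\ell$, and $e^{\psi_{d}}$ is a smooth monopole metric on $\mathcal E_{d}$.

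Consider a point of $\Sigma$ at which $d$ has order $\nu$. Let $r$ be the distance to this point, and $u_{0}$ its $u$-coordinate. The function $\nu\log(r-u+u_{0})$ has locally the same Laplacian as the extension of $\psi_{d}$, so their difference is smooth. Therefore $\psi_{d}=O(|\log r|)$ on both faces of the slab. Near the ends, $\ell$ and its derivatives are $O(|y|)$, so (a) gives $\psi_{d}=O(|y|)$. In these two bounds the constants may depend on $q$ and $d$. Together with (1), they prove admissibility.

We prove (1). It suffices to show that $\psi_{d}$ differs by $O(1)$ from $\frac12-\tau$ times the mean of $\ell$ on the disc. This is exact for constant $d$, so by additivity we may take $d=z-a$, with $a\in\C$. Consider the subharmonic function of $v\in\C$
$$f(v):=\log|ze^{-\e v}-a|^{2}-\log\big(|z-a|+h|z|\big)^{2}.$$
We have $f(v)\le C(1+|v|)$. Since $|e^{-\e}-1|\ge h/2$, we also have $f(v_{0})\ge-C$ for $v_{0}=0$ or for $v_{0}=1$. The mean value inequality at $v_{0}$ gives $\int_{|v-v_{0}|\le s}|f|\le Cs^{3}$ for $s\ge1$. Hence the mean of $f$ on the unit disc is bounded, and by (b) so is $\int\varphi_{\tau}f$. As $\int\varphi_{\tau}=\frac12-\tau$, this proves (1).

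We prove (2). Let $\rho$ be a smooth function on $\PP$, supported in $U$ and equal to $1$ near $\overline{U'}$. All the $x$-derivatives of $\rho\ell$ are $O(h)$, so by (a) its contribution to $\psi_{d}$ is $O(h)$. Since $d$ has bounded degree and is close to $1$ on $U$, factoring $d$ shows that the integral of $|\ell|$ on a unit disc centered above $z'$ is $O(1+|\log|z'||)$. Let $x$ lie above $U'$. Then $(1-\rho)\ell$ vanishes on a disc of fixed radius around $x$, and its $L^{1}$ norm on a unit disc at distance $s$ from $x$ is $O(1+s)$. By the rapid decay in (a), its contribution is $O(h)$ as well.
\end{proof}

\subsection{A uniform maximum principle near the singularities.}
Fix discs $U_{p}\Subset U_{p}^{+}$ centered at $p$. We take the $U_{p}^{+}$ disjoint, and relatively compact in the discs of \textbf{(A2)}. Above $U_{p}^{+}$, consider on the slab the frame
$$F_{p}(t,x):=G(x)\big(\Id+\e\chi(\tau)R(x-h)\big).$$
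By \textbf{(A2)}, $A_{q}(x)F_{p}(0,x)=F_{p}(h,x+h)(\Id+\e\La(x))$. So the gluing matrix in this frame is $\Id+\e\La=:\mathrm{Diag}(d_{l})$. By (\ref{dt}), the operators become $D_{j}=\partial_{j}+a_{j}$, where
\begin{equation}\label{a}
a_{2}=-a_{1}=\omega\chi'(\tau)\big(\Id+\e\chi(\tau)R(x-h)\big)^{-1}R(x-h).
\end{equation}
Let $K_{p}$ be the metric whose matrix in the frame $F_{p}$ is $\mathrm{Diag}(e^{\psi_{d_{l}}})$. It is a monopole metric for the operators $D_{j}-a_{j}$.

Put $\varpi:=e^{y/2}$ if $p\neq\infty$, and $\varpi:=e^{-y/2}$ if $p=\infty$. This function is bounded above $U_{p}^{+}$, and $\Delta\varpi=\varpi/4$. Since $R$ is negligible, the entries of $a_{j}$ are $O(\varpi^{2})$.

\begin{lem}\label{L4}
Let $a$ be an endomorphism of $\mathcal E_{q}$ above $U_{p}^{+}$, supported in $|\tau-\frac12|\le c$, whose entries in the frame $F_{p}$ are $O(\varpi^{2})$. Extend it by zero. Then the $L^{4}$ norm of $|a|_{K_{p}}$ on a unit ball of the universal cover $\R^{3}$ is at most $C$ times the value of $\varpi$ at the center.
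\end{lem}

\begin{proof}
We have $|a|_{K_{p}}\le C\varpi^{2}\sum_{l}e^{|\psi_{d_{l}}|}$. By Lemma~\ref{rankone}~(1) and Jensen's inequality, $e^{4|\psi_{d_{l}}(t,x)|}$ is bounded on the support of $a$ by $C$ times the mean of $(|d_{l}|+|d_{l}|^{-1})^{8c}$ on the disc of center $x$ and radius $h$.

Now $d_{l}=(1+O(h))\prod_{m=1}^{k}(1-\z_{m}/\z)$, where the first factor is a constant and $\z_{m}\to0$. Since $8c=1/k$, near $p$ we have
$$\big(|d_{l}|+|d_{l}|^{-1}\big)^{8c}\le C|\z|^{-1}+C\sum_{m}|1-\z_{m}/\z|^{-1}.$$
On the part of a disc of bounded radius in the $x$-plane that lies near $p$, the integral of the right hand side is $O(\varpi^{-2})$. A unit ball meets $O(1/h)$ translates of the slab, each of thickness $h$. Hence the integral of $|a|_{K_{p}}^{4}$ on the ball is $O(\varpi^{6})$, which is $O(\varpi^{4})$.
\end{proof}

\begin{propo}\label{max}
Let $\Omega$ be $M_{q}^{\circ}$ or a compact domain in $M_{q}^{\circ}$, and let $W:=\Omega\cap\pi^{-1}(\overline{U_{p}})$. Let $H$ be a monopole metric on $\mathcal E_{q}|_{\Omega}$ such that $N:=\tr(K_{p}^{-1}H)$ is bounded on $W$. Then
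$$\sup_{W}N\le C\sup_{\partial W}N,$$
where the boundary is taken in $M_{q}^{\circ}$, and $C$ is independent of $q$, $\Omega$ and $H$.
\end{propo}

\begin{proof}
Let $\sigma$ be the identity map from the monopole $(D_{j}-a_{j},K_{p})$ to the monopole $(D_{j},H)$. Then $|\sigma|^{2}=N$ and $D_{j}\sigma=\sigma a_{j}$, so that $|D_{j}\sigma|\le|a_{j}|_{K_{p}}|\sigma|$. By (\ref{w2}), in the interior of $W$,
$$\Delta\log N\ge f:=\sum_{j}\big(2\Re\db_{j}\beta_{j}-|a_{j}|_{K_{p}}^{2}\big),\qquad|\beta_{j}|\le|a_{j}|_{K_{p}}.$$
Extend $\beta_{j}$ and $a_{j}$ by zero outside $W$, so that $f$ becomes a distribution on $M_{q}$.

Let $E$ be the Newton kernel of $\R^{3}$, cut off smoothly inside the unit ball. Then $\Delta E$ is the Dirac mass plus a smooth function $E'$ supported in that ball. The convolutions $E*f$ and $E'*f$, computed on $\R^{3}$, descend to $M_{q}$. We have $E\in L^{2}$ and $\nabla E\in L^{4/3}$. So H\"older's inequality and Lemma~\ref{L4} show that both convolutions are continuous, and bounded on $W$ by $C_{1}\varpi$. It follows that
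$$\log N-E*f+4C_{1}\varpi$$
is bounded on $W$ and subharmonic in its interior. It differs from $\log N$ by a uniformly bounded function, and the maximum principle concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{sec5}

The proof has four steps. Put $Z:=\PP\setminus\bigcup_{p}U_{p}$.

\step{Step 1: A reference metric.}

Above a neighborhood of $Z$, the matrix $F_{\circ}:=\Id+\chi(\tau)(A_{q}(x-h)-\Id)$ is a smooth frame of $\mathcal E_{q}$, with gluing matrix $\Id$. Let $K_{\circ}$ be the metric for which it is orthonormal. Choose functions $\rho_{p}:\PP\to[0,1]$, smooth, supported in $U_{p}^{+}$ and equal to $1$ near $\overline{U_{p}}$. Put $\rho_{\circ}:=1-\sum\rho_{p}$, and pull these functions back by $\pi$. We let $K$ be the multiple of $\rho_{\circ}K_{\circ}+\sum\rho_{p}K_{p}$ by a positive function, such that
$$\det K=\exp\psi_{\det A_{q}}.$$
This positive function and its inverse are uniformly bounded. Above $Z$, this follows from Lemma~\ref{rankone}~(2), applied to $\det A_{q}$ and to the $d_{l}$. Above $U_{p}$, it follows from the same statement applied to $\det A_{q}/\prod d_{l}$, which is $1+O(h)$ on $U_{p}^{+}$ by \textbf{(A2)}. Using Lemma~\ref{rankone} again, we find that $K$ is admissible and that there is a constant $C$ with the following properties.
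\begin{itemize}
\item[(K1)] $C^{-1}K_{p}\le K\le CK_{p}$ above $\overline{U_{p}}$.
\item[(K2)] $C^{-1}\le K\le C$ on the middle slice.
\item[(K3)] Above any compact subset of $X$, we have $\det K\to1$ uniformly, and $C^{-1}\le K\le C$ as soon as $q$ is close enough to $1$. The constant $C$ does not depend on the compact set.
\end{itemize}

\step{Step 2: A priori estimate and convergence.}

Let $\Omega_{q,r}:=\{|y|\le r,\ \mathrm{dist}(\cdot,\Sigma)\ge1/r\}$, where $r\ge1/h$ is large enough for this to be a smooth domain. By Theorem~\ref{dirichlet}, there is a monopole metric $H_{q,r}$ on $\Omega_{q,r}$ that equals $K$ on the boundary. The function $\log\det(K^{-1}H_{q,r})$ is harmonic and vanishes on the boundary, so $\det H_{q,r}=\det K$.

\begin{lem}\label{compact}
Let $q_{m}\to1$. Let $H_{m}$ be either one of the metrics $H_{q_{m},r}$, or a monopole metric on $M_{q_{m}}^{\circ}$ such that $\det H_{m}=\det K$ and $\tr(K^{-1}H_{m})$ is bounded. Then $\mu_{m}:=\sup\tr(K^{-1}H_{m})$ is a bounded sequence. Moreover, in every chart, $\G_{m}:=Y_{q_{m}}^{*}H_{m}Y_{q_{m}}$ tends to $\wt\G\circ\pi$ locally uniformly.
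\end{lem}

\begin{proof}
It suffices to prove both statements along a subsequence. Every compact subset of $X$ lies below the domain of $H_{m}$ for large $m$. We have $\tr(K^{-1}H_{m})\ge n$, with equality on the boundary of the domain. So Proposition~\ref{max} and (K1) give
\begin{equation}\label{reach}
\mu_{m}\le C\sup_{\pi^{-1}(Z)}\tr(K^{-1}H_{m}).
\end{equation}

In a chart, put $T_{m}:=\mu_{m}^{-1}(\wt\G\circ\pi)^{-1}\G_{m}$. By (K3) and the boundedness of $\wt H^{-1}$, we have $\tr T_{m}\le C$ for large $m$, with $C$ independent of the chart. Then (\ref{w3}) gives, for every test function $\rho\ge0$,
\begin{equation}\label{energy}
\int\rho\sum_{j}|\partial_{j}T_{m}|^{2}\le C\int\tr(T_{m})\,\Delta\rho.
\end{equation}
Since $(\wt\G\circ\pi)T_{m}$ is Hermitian, the derivatives $\db_{j}T_{m}$ are also bounded in $L^{2}_{\mathrm{loc}}$. After extraction, $T_{m}$ converges in $L^{2}_{\mathrm{loc}}$ and almost everywhere, in each chart of a countable cover. The limit $T$ does not depend on $x_{1}$. We have $Y_{q_{m}}T_{m}Y_{q_{m}}^{-1}=\mu_{m}^{-1}\wt H^{-1}H_{m}+o(1)$, so the matrices $\wt YT\wt Y^{-1}$ glue to a bounded matrix on $X$.

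The function $\tr T$ is bounded and subharmonic on $X$, hence constant. So the right hand side of (\ref{energy}) tends to $0$, and $T$ is constant in each chart. By Lemma~\ref{schur}, $T=s\,\Id$ for a constant $s\ge0$. The functions $\tr T_{m}$ are subharmonic, so the mean value inequality gives
\begin{equation}\label{limsup}
\limsup_{m}\ \sup\tr T_{m}\le ns
\end{equation}
on each compact subset of a chart. Comparing with (\ref{reach}), we get $s>0$.

By (K3), $\det(\mu_{m}T_{m})\to1$ uniformly. Therefore $\mu_{m}\to1/s$. Finally, the eigenvalues of $\mu_{m}T_{m}$ are positive, their product tends to $1$, and by (\ref{limsup}) their sum is at most $n+o(1)$. So they tend to $1$ locally uniformly, and $\mu_{m}T_{m}\to\Id$.
\end{proof}

\step{Step 3: Existence and confluence.}

By Lemma~\ref{compact}, there is a constant that bounds $\tr(K^{-1}H_{q,r})$ for all $q$ close to $1$ and all $r$. Since the determinants agree, $C^{-1}K\le H_{q,r}\le CK$. Fix $q$ and let $r\to\infty$. By Theorem~\ref{interior}, a subsequence converges to a monopole metric $H_{q}$ on $M_{q}^{\circ}$, with $\det H_{q}=\det K$ and
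\begin{equation}\label{equiv}
C^{-1}K\le H_{q}\le CK.
\end{equation}
This metric is admissible, and (K2) gives statement (1). Lemma~\ref{compact}, now applied to $H_{q}$, gives (2) and the uniform convergence in (3). By Theorem~\ref{interior}, all the derivatives of $Y_{q}^{*}H_{q}Y_{q}$ are locally bounded, so they converge too. By (K3), the normalization at $z_{0}$ multiplies $H_{q}$ by a constant that tends to $1$.

\step{Step 4: Uniqueness.}

Fix $q$, let $H,H'$ be two admissible monopole metrics, and put $T:=H'^{-1}H$. The function $f:=\log\tr T$ is subharmonic on $M_{q}^{\circ}$. It grows at most logarithmically at $\Sigma$, so it extends to a subharmonic function on the three-dimensional manifold $M_{q}$. It is $O(|y|)$ at the ends.

Lift $f$ to $\{|t|\le h/2\}\subset\R\times\C^{*}$. The boundary of this region consists of two copies of the middle slice, on which $f$ is bounded. The function $2y^{2}-t^{2}+h^{2}$ is harmonic and positive on the region. Subtracting small multiples of it from $f$ and applying the maximum principle, we find that $f$ is bounded above.

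Hence $\tr T$ is bounded and subharmonic, so it is constant, and (\ref{w3}) gives $\partial_{j}T=0$. On the slab, $T$ is then a holomorphic function of $z$ alone. It is bounded on $\C^{*}$, so it is constant, and the gluing rule shows that it commutes with $A_{q}$. For $q$ close to $1$, such a matrix is scalar. Otherwise, a limit of trace-free matrices of norm $1$ commuting with $(A_{q}-\Id)/\e$ would commute with $B$, contrary to Lemma~\ref{schur}. This finishes the proof of Theorem~\ref{main}.

\section{Application: Confluence of moduli spaces and spectral curves.}\label{sec6}

\subsection{The moduli spaces.}
We keep the notations of \S\ref{sec32}. For a generic $B\in\mathcal V$, let $\La^{\e}(B)=(\La_{p})_{p\in S}$ be the diagonal matrices attached to $\Id+\e B$ by (\ref{normal}). They determine the point singularities and the diagonal models of the monopole. For $\e=0$, they give the formal types of (\ref{diff}). Fix a generic $B_{*}$, with an ordering of its leading eigenvalues, and put
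$$\mathcal N_{q}:=\big\{B\in\mathcal V\ \big|\ \La^{\e}(B)=\La^{\e}(B_{*})\big\}.$$
This is defined for $q=1$, and near any compact subset of $\mathcal N_{1}$ for $q$ close to $1$. The group $\mathrm{PGL}_{n}(\C)$ acts on $\mathcal N_{q}$ by conjugation, freely near the irreducible points of $\mathcal N_{1}$. The quotient of the irreducible part of $\mathcal N_{1}$ is the open subset of the wild Hitchin space of \cite{BB}, with zero weights, that consists of the irreducible connections on the trivial bundle. Its smoothness is well known, see \cite{Bo}, and the usual argument works in the family.

\begin{propo}\label{family}
Near an irreducible point of $\mathcal N_{1}$, the $\mathcal N_{q}$ are the fibers of a holomorphic submersion onto a neighborhood of $q=1$.
\end{propo}

\begin{proof}
The rational function $\det(\Id+\e B)/\prod_{p}\det(\Id+\e\La_{p})$ has no zeros and no poles. Equating its values at $0$ and at $\infty$, we get
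$$\prod_{p\neq0}\det(\Id+\e\La_{p})\big|_{z=0}=\prod_{p\neq\infty}\det(\Id+\e\La_{p})\big|_{z=\infty}.$$
This relation, or its derivative when $\e=0$, expresses the constant term of the first entry of $\La_{\infty}$ through the other coefficients. By the implicit function theorem, it suffices to show that those other coefficients have independent differentials at $\e=0$.

Let $m_{p}:=k_{p}$ for $p\in\C^{*}$, and $m_{p}:=k_{p}+1$ otherwise. The variation of $\lambda_{l}$ in the direction $\dot B$ is $(P^{-1}\dot BP)_{ll}$. So a linear relation between the differentials of all the coefficients reads
$$\sum_{p}\mathrm{Res}_{p}\tr\big(P_{p}\nu_{p}P_{p}^{-1}\dot B\big)\frac{dz}z=0\qquad\hbox{for all }\dot B\in\mathcal V,$$
where $\nu_{p}$ is a diagonal holomorphic germ modulo $\z^{m_{p}}$. The polar parts of $\dot B\,dz/z$ are arbitrary, except that the sum of the residues vanishes. Hence there is a constant matrix $T$ with $P_{p}\nu_{p}P_{p}^{-1}\equiv T$ modulo $\z^{m_{p}}$ for all $p$. Then $[T,B]\,dz/z$ has no poles, so it is zero, and $T$ is scalar. The only relation is thus the residue theorem for the trace, and it involves the coefficient that we have removed.
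\end{proof}

In particular, the moduli spaces converge as complex manifolds, and each tangent vector to $\mathcal N_{1}$ at an irreducible point is a limit of tangent vectors to $\mathcal N_{q}$.

\subsection{Confluence of the metrics and of the symplectic forms.}
Let $\dot B$ be tangent to $\mathcal N_{q}$ at $B$. A dot denotes the derivative at $b=0$ along $B+b\dot B$, so that $\dot\La_{p}=0$.

Suppose first that $q=1$ and that $B$ is irreducible. To a smooth matrix $\wt s$ on $X$, we attach the form
$$\wt\alpha:=d\wt s+\big([\wt s,B]-\dot B\big)\frac{dz}z=\wt Y\,d\wt s^{\,V}\,\wt Y^{-1},\qquad\hbox{where }\ \wt s^{\,V}:=\wt Y^{-1}\wt s\,\wt Y-\wt Y^{-1}\dot{\wt Y}$$
on a chart $V$. For $\wt s_{\mathrm{ref}}:=\sum\rho_{p}\dot P_{p}P_{p}^{-1}$, this form is holomorphic at $S$ because $\dot\La_{p}=0$, so it is square integrable. We put
$$\wt g(\dot B):=\inf\int_{X}|\wt\alpha|_{\wt H}^{2},\qquad\wt\Theta(\dot B,\dot B'):=i\int_{X}\tr(\wt\alpha\wedge\wt\alpha'),$$
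where $\wt s$ runs through the bounded matrices with $\wt\alpha\in L^{2}$. By the cutoffs of \S\ref{sec2}, we may require $\wt s-\wt s_{\mathrm{ref}}$ to have compact support. The infimum is the squared norm of the harmonic representative. Up to constant factors, $\wt g$ and $\wt\Theta$ are therefore the hyperk\"ahler metric and the complex symplectic form of \cite{BB}.

Suppose now that $q\neq1$ and $A=\Id+\e B$. A \emph{primitive} of $\dot B$ is a matrix $s$ on the slab, smooth away from $\Sigma$, that extends smoothly across $t=0$ by the rule
$$s(t+h,x+h)A(x)-A(x)s(t,x)=\dot A(x).$$
Two primitives differ by a section of $\mathrm{End}\,\mathcal E_{A}$. The matrices $\alpha_{j}:=\partial_{j}s$ are sections of $\mathrm{End}\,\mathcal E_{A}$, with $D_{1}\alpha_{2}=D_{2}\alpha_{1}$. They represent the variation of the operators $D_{j}$.

If a frame $F$ depends on $b$ and its gluing matrix has zero derivative, then $\dot FF^{-1}$ is a local primitive. So
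$$s_{\mathrm{ref}}:=\rho_{\circ}\dot F_{\circ}F_{\circ}^{-1}+\sum_{p}\rho_{p}\dot F_{p}F_{p}^{-1}$$
is a primitive. We have $\partial_{j}(\dot F_{p}F_{p}^{-1})=F_{p}\dot a_{j}F_{p}^{-1}$, and by (\ref{a}), Lemma~\ref{L4} applies to $\dot a_{j}$. Write $\|\cdot\|^{2}:=\frac1h\int_{M_{q}}|\cdot|_{H_{q}}^{2}$. In view of (\ref{equiv}), we obtain the following, for bounded $\dot B$.
\begin{itemize}
\item[($*$)] The norms $\|\partial_{j}s_{\mathrm{ref}}\|$ are uniformly bounded. The norm of $\partial_{j}(\dot F_{p}F_{p}^{-1})$ above a disc centered at $p$ tends to $0$ with the radius of the disc, uniformly in $q$.
\end{itemize}
The $L^{2}$ metric and the complex symplectic form of the monopoles, divided by $h$, are
$$g_{q}(\dot B):=\inf\big(\|\alpha_{1}\|^{2}+\|\alpha_{2}\|^{2}\big),\qquad\Theta_{q}(\dot B,\dot B'):=\frac1h\int_{M_{q}}\tr(\alpha_{1}\alpha_{2}'-\alpha_{2}\alpha_{1}').$$
Here $s=s_{\mathrm{ref}}+\gamma$, where $\gamma$ runs through the bounded sections of $\mathrm{End}\,\mathcal E_{A}$ with $D_{j}\gamma\in L^{2}$. Again we may require $\gamma$ to have compact support. Integration by parts shows that $\Theta_{q}$ and $\wt\Theta$ do not depend on the representatives. If $\dot B=[T,B]$ with $T$ constant, then $s=T$ is allowed and $\alpha_{j}=0$. So these forms descend to the moduli spaces.

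\begin{theo}\label{moduli}
Let $q\to1$, and let $B_{q}\in\mathcal N_{q}$ tend to an irreducible $B\in\mathcal N_{1}$. Let $\dot B_{q},\dot B_{q}'$ be tangent to $\mathcal N_{q}$ at $B_{q}$, with limits $\dot B,\dot B'$. Then
$$\lim_{q\to1}g_{q}(\dot B_{q})=\wt g(\dot B),\qquad\lim_{q\to1}\Theta_{q}(\dot B_{q},\dot B_{q}')=\wt\Theta(\dot B,\dot B').$$
In particular, in local trivializations of the family of Proposition~\ref{family}, the convergence is uniform on compact sets of irreducible points.
\end{theo}

\begin{proof}
By Proposition~\ref{examples}, Theorem~\ref{main} applies to $\Id+\e B_{q}$. By Lemma~\ref{charts} and Cauchy's estimates, $\dot Y_{q}\to\dot{\wt Y}$ in each chart $V$. If $s$ is a primitive, then $s^{V}:=Y_{q}^{-1}sY_{q}-Y_{q}^{-1}\dot Y_{q}$ is periodic, and the matrix of $\alpha_{j}$ in the chart is $\partial_{j}s^{V}$. Note that $s_{\mathrm{ref}}\to\wt s_{\mathrm{ref}}$ uniformly above the compact subsets of $X$.

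\step{Step 1: The upper bound and the symplectic form.}

Let $\wt s-\wt s_{\mathrm{ref}}$ have compact support. Choose small discs $U_{p}'\subset U_{p}$ on which $\wt s=\dot P_{p}P_{p}^{-1}$. Take a partition of unity on $\PP$ subordinate to these discs and to finitely many charts, and let $\rho_{p}'$ be the function attached to $U_{p}'$. We use it to glue the local primitives
$$\dot F_{p}F_{p}^{-1}\ \hbox{ above }U_{p}',\qquad Y_{q}\big(\wt s^{\,V}\circ\pi\big)Y_{q}^{-1}+\dot Y_{q}Y_{q}^{-1}\ \hbox{ above }V,$$
into a primitive $s_{q}$. For $q$ close to $1$, the section $s_{q}-s_{\mathrm{ref}}$ has compact support in $M_{q}^{\circ}$.

All these local primitives tend to $\wt s$ above the compact subsets of $X$. So in $\partial_{j}s_{q}$, the sum of the terms that contain a derivative of the partition tends to $0$ uniformly. The remaining terms from the charts tend uniformly to $(1-\sum\rho_{p}')\wt\alpha_{j}$, where $\wt\alpha_{1}:=\wt\alpha(\partial_{u})$ and $\wt\alpha_{2}:=i\wt\alpha(\partial_{x_{2}})$. By ($*$), the remaining terms from the discs have small norm when the discs are small, uniformly in $q$.

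Letting $q\to1$ and then shrinking the discs, we get $\limsup g_{q}(\dot B_{q})\le\int|\wt\alpha|^{2}$. Hence $\limsup g_{q}(\dot B_{q})\le\wt g(\dot B)$. The same construction for $\dot B_{q}$ and $\dot B_{q}'$ gives the convergence of $\Theta_{q}$.

\step{Step 2: A Poincar\'e inequality.}

We pass to a sequence that realizes the lower limit of $g_{q}(\dot B_{q})$. Choose compactly supported sections $\gamma_{q}$ such that $s_{\mathrm{ref}}+\gamma_{q}$ attains $g_{q}(\dot B_{q})$ up to $o(1)$. By ($*$), the norms $\|D_{j}\gamma_{q}\|$ are bounded. Put
$$e(\gamma):=\sum_{j}\big(|D_{j}\gamma|^{2}+|D_{j}^{\dagger}\gamma|^{2}\big).$$
Integrating (\ref{w1}) in the monopole $\mathrm{End}\,\mathcal E_{q}$, we find that $\frac1h\int e(\gamma_{q})$ is bounded. We have Kato's inequality $\big|\nabla|\gamma|\big|^{2}\le e(\gamma)$. In a chart, by Theorem~\ref{main}~(3), the operators $D_{j}^{\dagger}$ converge, and $e(\gamma)+|\gamma|^{2}$ controls the squares of all the first derivatives of $\gamma$.

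Fix a chart $V_{0}$. Adding a constant scalar matrix to $\gamma_{q}$ changes neither $D_{j}\gamma_{q}$ nor $e(\gamma_{q})$. So we may assume that $\tr\gamma_{q}$ has mean zero on $V_{0}\times[0,1]$. Let $n_{q}$ be the $L^{2}$ norm of $\gamma_{q}$ on this set. Since $X$ is connected, Kato's inequality and the usual Poincar\'e inequality bound the $L^{2}$ norm of $\gamma_{q}$ on $V\times[0,1]$ by $C_{V}(1+n_{q})$, for every chart $V$.

We claim that $n_{q}$ is bounded. If not, a subsequence of $\gamma_{q}/n_{q}$ converges in each chart, strongly in $L^{2}$ and weakly in $W^{1,2}$, to a matrix $\gamma$ on $X$ with $e(\gamma)=0$. Then $\wt Y^{-1}\gamma\wt Y$ is locally constant, and $|\gamma|_{\wt H}$ is constant. By Lemma~\ref{schur}, $\gamma$ is scalar, and it vanishes because its trace has mean zero. This contradicts the fact that its norm on $V_{0}\times[0,1]$ is $1$.

\step{Step 3: The lower bound.}

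By Step 2, after extraction, $\gamma_{q}$ converges weakly in $W^{1,2}$ in each chart to a matrix $\gamma$ on $X$, with $\int_{X}e(\gamma)<\infty$. Let $\wt\alpha$ be the form attached to $\wt s_{\mathrm{ref}}+\gamma$. By weak lower semicontinuity,
$$\liminf g_{q}(\dot B_{q})\ge\int_{X}|\wt\alpha|^{2}.$$
It remains to approximate $\gamma$. Put $\gamma^{(N)}:=\gamma\min(1,N/|\gamma|)$. By Kato's inequality, $|D_{j}(\gamma-\gamma^{(N)})|^{2}$ is at most $Ce(\gamma)$ on $\{|\gamma|>N\}$, and it vanishes almost everywhere outside this set. So its integral tends to $0$ as $N\to\infty$. The bounded matrix $\gamma^{(N)}$ can in turn be cut off as in \S\ref{sec2} and smoothed, with an arbitrarily small change of $D_{j}\gamma^{(N)}$ in $L^{2}$. Hence $\int_{X}|\wt\alpha|^{2}\ge\wt g(\dot B)$.
\end{proof}

\begin{rem}\label{scope2}
A hyperk\"ahler structure is determined by one complex structure, the metric and the complex symplectic form. Proposition~\ref{family} and Theorem~\ref{moduli} obtain all three as limits. For $q\neq1$, the metric $g_{q}$ is formally a hyperk\"ahler quotient metric. We neither use nor prove that it is hyperk\"ahler, and we do not study the convergence of its derivatives.
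\end{rem}

\subsection{Confluence of the spectral curves.}
We return to the general setting of Theorem~\ref{main}. For $z\in\C^{*}\setminus\pi(\Sigma)$, let $\mathrm{Hol}_{q}(z)$ be the holonomy of $\nabla_{x_{1}}-\Phi$ around the circle $\pi^{-1}(z)$. By the Bogomolny equation, this operator commutes with $\nabla_{u}+i\nabla_{x_{2}}$. So the characteristic polynomial of $\mathrm{Hol}_{q}(z)$ is holomorphic in $z$. Its zero set is the spectral curve of the monopole, see \cite{CW}. After rescaling, this curve tends to the spectral curve of the Higgs bundle that corresponds to (\ref{diff}).

\begin{coro}
Under the assumptions of Theorem~\ref{main}, we have, locally uniformly for $(z,\lambda)\in X\times\C$,
$$\lim_{q\to1}\det\left(\lambda\,\Id-\frac{\mathrm{Hol}_{q}(z)-\Id}{2\log q}\right)=\det\big(\lambda\,\Id-\theta(z)\big).$$
\end{coro}

\begin{proof}
In a chart, put $\G_{q}:=Y_{q}^{*}H_{q}Y_{q}$. Then
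$$\nabla_{x_{1}}-\Phi=\tfrac12\big(D_{2}+D_{2}^{\dagger}-D_{1}+D_{1}^{\dagger}\big)=\partial_{x_{1}}+\tfrac12\G_{q}^{-1}(\db_{1}+\db_{2})\G_{q}.$$
On functions of $\pi$, the vector field $\frac12(\db_{1}+\db_{2})$ acts as $\omega z\partial_{z}$. By Theorem~\ref{main}~(3), the operator is therefore $\partial_{x_{1}}-2\omega\theta+o(1)$. Its holonomy along a circle of length $h$ is $\Id+2\e\theta+o(h)$.
\end{proof}

\end{document}
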